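\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
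\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{Nef Cones in Equisingular Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nef cone of a klt Fano variety does not change under locally trivial deformation. This follows from a sharp cohomological constraint on Mori contractions that deform to isomorphisms. We also show that the whole Mori chamber decomposition is constant in smooth families of Fano fivefolds.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wis91,Wis09}, Wi\'sniewski proves that the nef cone is locally constant in smooth families of complex Fano varieties. The faces of this cone correspond to the contractions of the variety, so all members of such a family have the same pattern of contractions.

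The Fano varieties produced by the minimal model program are singular, and one would like to know how much of this survives for them. De Fernex and Hacon asked under which conditions the nef cone, and more generally the Mori chamber decomposition of the movable cone, is invariant \cite[Section 6]{dFH}. For \(\Q\)-factorial terminal Fano varieties they proved invariance in dimension at most three, in the Gorenstein case in dimension four, and in the toric case. Totaro \cite{Tot} then found \(\Q\)-factorial terminal counterexamples, starting in dimension four. He posed the problem of describing the largest class of Fano varieties to which Wi\'sniewski's theorem extends, expecting it to contain many varieties that are not terminal or not \(\Q\)-factorial. More recent work gives constancy over a dense open subset of the base \cite{CLZ}, and extends the invariance of nefness of the canonical class to smooth K\"ahler families \cite{LLR}.

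Our main result is that Wi\'sniewski's theorem holds for arbitrary klt singularities, in every dimension, as long as the singularities do not change in the family (see Section \ref{sec_families} for the definitions).

\begin{thm}\label{thm_main}
Let \(\pi\colon(\cX,\Delta)\to T\) be a locally trivial family of projective klt pairs.
\begin{enumerate}[\upshape(1)]
\item Let \(M\) be a \(\pi\)-nef \(\Q\)-Cartier \(\Q\)-divisor, for instance \(M=0\). If \(K_\cX+\Delta+M\) is nef on one fiber, then it is nef on every fiber.
\item If the fibers are log Fano, then the spaces \(N^1(X_t)_\R\) form a local system in which the cone \(\Nef(X_t)\) is locally constant.
\end{enumerate}
\end{thm}

In particular, the nef cone of a Fano variety with rigid singularities is preserved by all small deformations (Corollary \ref{cor_rigid}). This class contains the Fano manifolds, the toric varieties treated in \cite{dFH,Tot}, and all Fano varieties with quotient singularities that are smooth in codimension two.

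We deduce Theorem \ref{thm_main} from a statement about arbitrary families. In Definition \ref{df_S} we use vanishing cycles to define a closed subset \(S_t\subset X_t\), which contains no point where the family is locally trivial. It controls where, and by how much, a contraction can fail to deform. We set \(\dim\emptyset=-1\).

\begin{thm}\label{thm_bound}
Let \((\cX,\Delta)\to T\) be a family of klt pairs and let \(0\in T\). Let \(f\colon\cX\to\cY\) be a projective birational morphism over \(T\), with \(\cY\) normal, which is an isomorphism over \(T\setminus\{0\}\). Suppose that
\[-(K_\cX+\Delta)\equiv_f rH\]
for an \(f\)-ample Cartier divisor \(H\) and a rational number \(r>0\). Then every positive-dimensional fiber \(F\) of \(f\) satisfies
\[\dim(F\cap S_0)\geq r-1 .\]
In particular, \(F\) meets \(S_0\).
\end{thm}

Equality holds in all of Totaro's Gorenstein examples (Remark \ref{rk_sharp}).

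In the last part of the paper we return to smooth families. There the question of de Fernex and Hacon is about the chambers other than the nef cone. The corresponding birational models are singular, and their singularities may vary, so Theorem \ref{thm_main} does not apply to them. We settle the first dimension not covered by \cite{dFH}.

\begin{thm}\label{thm_five}
In a smooth family of Fano varieties of dimension five, the Mori chamber decomposition of the movable cone is locally constant.
\end{thm}

By \cite{Tot}, this becomes false as soon as one fiber is allowed to have a single node. We do not settle the question for smooth families of dimension six or more.

\subsection{Outline of the article}

The overall strategy is Wi\'sniewski's: the fibers of a \(K\)-negative contraction are large, while those of a contraction that deforms to an isomorphism are small. On a singular variety the first assertion is false, as threefold flips show. We recover it on a sublevel set of the minimal log discrepancy.

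This is done in Section \ref{sec_mld}. The idea of bounding flipping loci by minimal log discrepancies is due to Shokurov \cite{Sho}. The essential input is the lower semicontinuity of minimal log discrepancies, proved in the recent preprint \cite{Lan} of Landi, on which our proofs rely.

In Section \ref{sec_families} we prove the opposite inequality, using vanishing cycles in place of the Hard Lefschetz theorem, and deduce Theorems \ref{thm_bound} and \ref{thm_main}.

In Section \ref{sec_five} we study the small modifications of a smooth family of Fano varieties and prove Theorem \ref{thm_five}.

\section{Minimal log discrepancies}\label{sec_mld}

\subsection{Basic definitions and remarks}

We work over \(\C\) and follow the terminology of \cite{KM}. A \emph{pair} \((X,\Delta)\) consists of a normal variety and an effective \(\Q\)-divisor such that \(K_X+\Delta\) is \(\Q\)-Cartier. We write \(A_{X,\Delta}(E)\) for the log discrepancy of a prime divisor \(E\) over \(X\), and omit \(\Delta\) when it is zero. Points are closed points unless stated otherwise.

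\begin{df}
Let \((X,\Delta)\) be klt and let \(Z\subsetneq X\) be an irreducible closed subset. We denote by \(\mld_Z(X,\Delta)\) the minimum of \(A_{X,\Delta}(E)\) over all \(E\) whose center is \emph{equal} to \(Z\). For \(a\in\Q\), we define the \textbf{sublevel set}
\[X_{\leq a}:=\{x\in X\mid \mld_x(X,\Delta)\leq a\}.\]
\end{df}

Such minima exist because the log discrepancies are positive rational numbers with bounded denominator. They can be computed on a log resolution, which gives the following standard facts (see \cite[Section 2]{Amb}). The function \(x\mapsto\mld_x(X,\Delta)\) takes finitely many values. It depends only on the analytic germ of the pair at \(x\), and it increases by one when the pair is multiplied by a smooth curve. Moreover,
\begin{equation}\label{eq_general_point}
\mld_x(X,\Delta)=\mld_Z(X,\Delta)+\dim Z\qquad\text{for general }x\in Z .
\end{equation}

The next statement was conjectured by Ambro \cite{Amb}.

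\begin{thm}[{\cite[Theorem 1.1]{Lan}}]\label{thm_lsc}
For a klt pair \((X,\Delta)\), the function \(x\mapsto\mld_x(X,\Delta)\) is lower semicontinuous. In other words, every \(X_{\leq a}\) is Zariski closed.
\end{thm}

The value at a general point is \(\dim X\). Together with \eqref{eq_general_point}, this gives
\begin{equation}\label{eq_codim}
\mld_Z(X,\Delta)\leq\codim_X Z .
\end{equation}

\subsection{A lower bound for the fibers of a small contraction}

\begin{prop}\label{prop_lower}
Let \((X,\Delta)\) be a klt pair and let \(f\colon X\to Y\) be a small projective birational morphism to a normal variety. Suppose that \(-(K_X+\Delta)\equiv_f rH\), where \(H\) is an \(f\)-ample Cartier divisor and \(r>0\) is rational. Let \(\Lambda\) be an irreducible component of \(f(\Exc f)\), and let \(F\) be the fiber over a general point of \(\Lambda\).

Then there is a sublevel set \(J\subset X\) with \(\Lambda\subset f(J)\) such that
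\[2\dim(F\cap J)+\dim\Lambda\geq\dim I+r-1\]
for every irreducible component \(I\) of \(J\) with \(\Lambda\subset f(I)\).
\end{prop}

If \(X\) is smooth and \(\Delta=0\), then \(I=J=X\), and we recover the Ionescu--Wi\'sniewski inequality \cite[IV.2.6]{Kol} with \(r\) in place of the length.

\begin{proof}
We may replace \(Y\) by any open subset meeting \(\Lambda\). So we assume that \(Y\) is affine and that \(\Exc f=f^{-1}(\Lambda)\). By the relative basepoint-free theorem, a multiple of \(K_X+\Delta+rH\) is pulled back from \(Y\). We may therefore also assume that
\[N(K_X+\Delta)+NrH\sim0\]
for some \(N>0\) such that \(Nr\in\Z\) and \(N(K_X+\Delta)\) is Cartier.

Let \(\mu\) be the minimum of \(\mld_Z(X,\Delta)\) over all irreducible closed \(Z\subset X\) with \(f(Z)=\Lambda\). Fix \(Z\) attaining it, and set
\[a:=\mu+\dim Z,\qquad J:=X_{\leq a},\qquad p:=\dim(F\cap J).\]
By \eqref{eq_general_point} and Theorem \ref{thm_lsc} we have \(Z\subset J\). Hence \(\Lambda\subset f(J)\) and
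\begin{equation}\label{eq_a}
a\leq\mu+p+\dim\Lambda .
\end{equation}

\textit{Step 1: an auxiliary pair.} Consider
\[R:=\bigoplus_{m\in\Z}H^0(X,mH),\qquad W:=\Spec R,\qquad V:=\Spec_X\bigoplus_{m\geq0}\cO_X(mH).\]
The ring \(R_{\geq0}\) is finitely generated because \(H\) is ample. The ring \(R_{\leq0}\) has a Veronese subring in common with the log canonical ring of \((X,\Delta)\) over \(Y\), so it is finitely generated by \cite[Theorem 1.2]{BCHM}. Thus \(R\) is finitely generated.

The variety \(V\) is a line bundle over \(X\). Let \(O\simeq X\) be its zero section and let \(W^\circ:=V\setminus O\). Then \(R=\cO(W^\circ)\), so \(W\) is normal. If \(s\in R\) is homogeneous of positive degree, the subset \(\{s\neq0\}\) of \(W^\circ\) is affine, with coordinate ring \(R[1/s]\). Hence \(W^\circ\) is the open subset of \(W\) whose complement is the common zero locus of \(R_{>0}\). This complement has codimension at least two, since \(\cO(W^\circ)=\cO(W)\).

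Let \(\Delta_V\) be the pullback of \(\Delta\) to \(V\), and let \(\Delta_W\) be the closure in \(W\) of \(\Delta_V|_{W^\circ}\). Choose a nowhere vanishing section of \(N(K_X+\Delta)+NrH\). Locally on \(X\) it has the form \(\theta\otimes u^{Nr}\), where \(\theta\) generates \(N(K_X+\Delta)\) and \(u\) generates \(H\). We view \(u\) as a fiber coordinate on \(V\). The rational \(N\)-canonical form
\[\Omega:=u^{Nr}\,\theta\wedge(du/u)^{\otimes N}\]
does not depend on the choice of \(u\). Its divisor on \(W\) is \(-N\Delta_W\), and its divisor on \(V\) is \(-N(\Delta_V+(1-r)O)\). Therefore \((W,\Delta_W)\) is a pair, and
\begin{equation}\label{eq_crepant}
A_{W,\Delta_W}(E)=A_{V,\Delta_V+O}(E)+r\ord_E(O)
\end{equation}
for every divisor \(E\) having a center on both \(W\) and \(V\).

\textit{Step 2: a lower bound for the log discrepancies of \(W\).} Let \(E\) be a divisor over \(W\) whose center \(Z'\) lies in \(W\setminus W^\circ\). Then \(\ord_E\) is nonnegative on \(R_{\geq0}\) and positive on \(R_{>0}\). Since \(V\to\Spec R_{\geq0}\) is proper, \(E\) has a center \(Z''\) on \(V\), and \(Z''\subset O\simeq X\). The centers \(Z'\) and \(Z''\) dominate the same closed subset of \(Y\). This subset lies in \(\Lambda\), because \(W=W^\circ\) over \(Y\setminus\Lambda\).

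Take a log resolution \(\widetilde X\to X\) of \((X,\Delta)\) and of the ideal of \(Z''\). Let \(\sum E_i\) be the resulting simple normal crossing divisor, and let \(a_i>0\) be the log discrepancy of \(E_i\). On \(\widetilde V=V\times_X\widetilde X\), the pullbacks \(\widetilde E_i\) and the zero section \(\widetilde O\) form a simple normal crossing divisor. Hence
\[A_{V,\Delta_V+O}(E)=A_{\widetilde V,\sum\widetilde E_i+\widetilde O}(E)+\sum_i a_i\ord_E(\widetilde E_i)\geq\sum_i a_i\ord_E(\widetilde E_i).\]
The center of \(E\) on \(\widetilde V\) lies in some \(\widetilde E_i\) such that \(E_i\) maps onto \(Z''\). So the last sum is at least \(\mld_{Z''}(X,\Delta)\). As \(\ord_E(O)\geq1\), formula \eqref{eq_crepant} gives
\[A_{W,\Delta_W}(E)\geq\mld_{Z''}(X,\Delta)+r .\]
It follows that \((W,\Delta_W)\) is klt, and that
\begin{equation}\label{eq_lower}
\mld_{Z'}(W,\Delta_W)\geq\mu+r\qquad\text{if }Z'\subset W\setminus W^\circ\text{ dominates }\Lambda .
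\end{equation}

\textit{Step 3: an upper bound.} Let \(I\) be as in the statement, and let \(W_I\subset W\) be the closure of the preimage of \(I\) in \(W^\circ\). It is irreducible of dimension \(\dim I+1\). Since \(W^\circ\) is a \(\C^*\)-bundle over \(X\), the inequality
\begin{equation}\label{eq_upper}
\mld_w(W,\Delta_W)\leq a+1
\end{equation}
holds for all \(w\in W_I\cap W^\circ\). By Theorem \ref{thm_lsc}, it holds for all \(w\in W_I\).

We claim that \(W_I\setminus W^\circ\) maps onto \(\Lambda\). Given \(y\in\Lambda\), pick \(x\in I\cap f^{-1}(y)\). There is a contracted curve through \(x\), so every element of \(R_{<0}\) vanishes at \(x\). The fiber \(\C^*\to W_I\) of \(W^\circ\) over \(x\) therefore extends to \(u=0\). The limit is a point of \(W_I\setminus W^\circ\) over \(y\), which proves the claim. Let \(Z'\) be an irreducible component of \(W_I\setminus W^\circ\) dominating \(\Lambda\).

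For \(m\gg0\), choose \(s_0,\dots,s_p\in R_m\) without common zeros on \(I\cap F\). They have no common zeros on \(I\) over a neighborhood of \(f(F)\). Over this neighborhood, \(W_I\setminus W^\circ\) is the zero locus of \(s_0,\dots,s_p\) in \(W_I\). By Krull's theorem, \(\dim Z'\geq\dim I-p\).

Now \eqref{eq_lower}, \eqref{eq_general_point}, \eqref{eq_upper} and \eqref{eq_a} give
\[\mu+r\leq\mld_{Z'}(W,\Delta_W)\leq a+1-\dim Z'\leq\mu+2p+\dim\Lambda+1-\dim I.\qedhere\]
\end{proof}

\section{Nef cones in families of klt pairs}\label{sec_families}

Throughout, \(T\) is a smooth connected curve. A \textbf{family of klt pairs} is a pair \((\cX,\Delta)\) with a flat projective morphism \(\pi\colon\cX\to T\) such that every fiber \(X_t\) is a normal variety not contained in \(\Supp\Delta\), and every \((X_t,\Delta|_{X_t})\) is klt. Then \((\cX,\Delta)\) is klt by inversion of adjunction \cite[Theorem 5.50]{KM}. The fibers are \emph{log Fano} if \(-(K_\cX+\Delta)\) is \(\pi\)-ample.

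The family is \textbf{locally trivial at} \(x\in X_t\) if the germ of \((\cX,\Delta)\) at \(x\) is analytically isomorphic, over \(T\), to the germ of \((X_t,\Delta|_{X_t})\times T\) at \((x,t)\). It is \textbf{locally trivial} if this holds at every point.

\subsection{Vanishing cycles of the sublevel sets}

Let \(\cK\) be a bounded constructible complex on a variety over \(T\). We write \(\psi_t\cK\) and \(\phi_t\cK\) for its nearby and vanishing cycles along the fiber \(X_t\), normalized so that there is a distinguished triangle
\begin{equation}\label{eq_triangle}
\cK|_{X_t}\longrightarrow\psi_t\cK\longrightarrow\phi_t\cK\xrightarrow{\ +1\ }.
\end{equation}
As usual, \(\cK\in\pD^{\leq d}\) means that the support of each nonzero cohomology sheaf \(\mathcal H^j(\cK)\) has dimension at most \(d-j\). We use the following facts, for which we refer to \cite[Sections 4.2 and 5.2]{Dim} and \cite[4.2.4]{BBD}.
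\begin{itemize}
\item The functor \(\psi_t\) commutes with proper pushforward, and \(\psi_t\cK\) depends only on the restriction of \(\cK\) to the complement of \(X_t\).
\item If \(\cK\in\pD^{\leq d}\), then \(\psi_t\cK\) and \(\phi_t\cK\) lie in \(\pD^{\leq d-1}\).
\item If \(\cK\in\pD^{\leq d}\), and \(f\) is a proper morphism whose fibers meet \(\Supp\cK\) in dimension at most \(s\), then \(Rf_*\cK\in\pD^{\leq d+s}\).
\item For fixed \(\cK\), one has \(\phi_t\cK=0\) for all but finitely many \(t\).
\end{itemize}

\begin{df}\label{df_S}
For a family of klt pairs and \(t\in T\), we set
\[S_t:=\bigcup_J\Supp\phi_t(\Q_J)\subset X_t ,\]
where \(J\) runs over the finitely many sublevel sets of \((\cX,\Delta)\).
\end{df}

The set \(S_t\) is closed, and it is empty for all but finitely many \(t\).

\begin{remark}\label{rk_trivial}
If the family is locally trivial at \(x\in X_t\), then \(x\notin S_t\). Indeed, in a local product decomposition the minimal log discrepancy does not depend on the coordinate of \(T\). Each sublevel set is then a product near \(x\), so it has no vanishing cycles there.
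\end{remark}

\subsection{An upper bound for the fibers of a contraction that does not deform}

\begin{prop}\label{prop_upper}
Let \(f\colon\cX\to\cY\) be a projective morphism of varieties over \(T\) which is an isomorphism over \(T\setminus\{0\}\). Let \(J\subset\cX\) be closed, and let \(S\subset X_0\) be a closed set containing \(\Supp\phi_0(\Q_J)\). Let \(\Lambda\subset f(J)\cap Y_0\) be irreducible and closed, and let \(F\) be the fiber over a general point of \(\Lambda\). Then
\[2\dim(F\cap J)+\dim\Lambda\leq\dim J+\dim(F\cap S).\]
\end{prop}

\begin{proof}
Write \(d=\dim J\), \(k=\dim\Lambda\), \(p=\dim(F\cap J)\) and \(s=\dim(F\cap S)\). Since \(F\cap J\) is projective and nonempty, \(H^{2p}(F\cap J,\Q)\neq0\). By \eqref{eq_triangle}, at least one of the groups
\[H^{2p}(F,\psi_0\Q_J),\qquad H^{2p-1}(F,\phi_0\Q_J)\]
is nonzero. By proper base change, these are stalks of cohomology sheaves of \(Rf_*\psi_0\Q_J\) and \(Rf_*\phi_0\Q_J\) at a general point of \(\Lambda\).

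As \(f\) is an isomorphism away from the central fiber,
\[Rf_*\psi_0\Q_J\simeq\psi_0\Q_{f(J)}\in\pD^{\leq d-1}.\]
So if the first group is nonzero, then \(k\leq d-1-2p\). This suffices, because \(s\geq-1\).

If the second group is nonzero, then \(s\geq0\). Over a neighborhood of \(f(F)\), the fibers of \(S\to\cY\) have dimension at most \(s\). There we have \(Rf_*\phi_0\Q_J\in\pD^{\leq d-1+s}\), whence \(k\leq d-1+s-(2p-1)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
The irreducible divisor \(X_0\) maps onto the divisor \(Y_0\), so \(f\) is small. Let \(\Lambda\) be a component of \(f(\Exc f)\). By semicontinuity of the fiber dimension of \(S_0\to\cY\), it is enough to treat the fiber \(F\) over a general point of \(\Lambda\).

Let \(J\) be the sublevel set given by Proposition \ref{prop_lower}. After shrinking \(\cY\) around the generic point of \(\Lambda\), we may assume that the image of every component of \(J\) contains \(\Lambda\). We apply Proposition \ref{prop_lower} to a component of maximal dimension, and then Proposition \ref{prop_upper}, to obtain
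\[\dim J+r-1\leq2\dim(F\cap J)+\dim\Lambda\leq\dim J+\dim(F\cap S_0).\qedhere\]
\end{proof}

\begin{remark}\label{rk_sharp}
For \(a>b\geq1\), Totaro \cite{Tot} constructs a degeneration of \(\proj^a\times\proj^b\) to a Gorenstein terminal Fano variety \(X_0\). The total space is smooth, and it has a contraction whose exceptional locus is a copy \(F\subset X_0\) of \(\proj^a\) with normal bundle \(\cO(-1)^{\oplus b+1}\). Thus \(r=a-b\). The singular locus of \(X_0\), which contains \(S_0\), is a linear subspace of \(F\) of dimension \(a-b-1\). So Theorem \ref{thm_bound} is sharp for every positive integer \(r\).
\end{remark}

\begin{remark}
The vanishing cycles of \(\Q_\cX\) alone do not detect every disappearing contraction. Let \(\C^*\) act on \(\A^4\setminus\{x_1=x_2=0\}\) with weights \((2,1,-1,-1)\) in the coordinates \(x_1,x_2,y_1,y_2\). Map the quotient \(\cX\) to \(\A^1\) by \(t=x_1y_1^2+x_2y_2\). The curve \(\{y_1=y_2=0\}\) is a flipping curve contained in \(X_0\). The only point where \(t\) is not smooth is the quotient point of \(\cX\). Its Milnor fiber is homotopy equivalent to \(\R\proj^2\), so \(\phi_0\Q_\cX=0\). This point is, however, a sublevel set by itself, and so it belongs to \(S_0\).
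\end{remark}

\subsection{Invariance of the nef cone}

\begin{lem}\label{lem_contraction}
Let \(\pi\colon(\cX,\Delta)\to T\) be a family of klt pairs and let \(M\) be a \(\pi\)-nef \(\Q\)-Cartier \(\Q\)-divisor. Suppose that \(L=K_\cX+\Delta+M\) is nef on some fiber but not on all of them. Then there is a projective birational morphism \(f\colon\cX\to\cY\) over \(T\), with \(\cY\) normal, such that \(-(K_\cX+\Delta)\) is \(f\)-ample and \(\Exc f\) is nonempty and contained in finitely many fibers.
\end{lem}

\begin{proof}
Let \(G\) be a \(\pi\)-ample divisor, and let \(\tau>0\) be minimal such that \(L+\tau G\) is \(\pi\)-nef. For rational \(0<\tau_0<\tau\), the divisor \(L+\tau_0G\) is \(\Q\)-linearly equivalent over \(T\) to the log canonical divisor of a klt pair. By the relative rationality and basepoint-free theorems \cite[Chapter 3]{KM}, \(\tau\) is rational and \(L+\tau G\) defines a contraction \(f\) over \(T\).

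The divisor \(L+\tau G\) is not \(\pi\)-ample, so \(f\) is not an isomorphism. It is ample on one fiber, so \(f\) is an isomorphism over a dense open subset of \(T\). Finally, \(-(K_\cX+\Delta)\equiv_fM+\tau G\) is \(f\)-ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Remark \ref{rk_trivial}, all the sets \(S_t\) are empty. This is the only way in which we use local triviality.

If (1) fails, take \(f\) as in Lemma \ref{lem_contraction}, and shrink \(T\) so that \(\Exc f\) is nonempty and lies in a single fiber \(X_0\). Theorem \ref{thm_bound} applies, with \(H\) a Cartier multiple of \(-(K_\cX+\Delta)\). It shows that \(S_0\neq\emptyset\), a contradiction.

We turn to (2). The whole of \(\cX\) is a sublevel set, so \(\Q_\cX\) has no vanishing cycles and \(R^2\pi_*\Q\) is a local system. By Kawamata--Viehweg vanishing, \(H^i(X_t,\cO_{X_t})=0\) for \(i>0\). Hence \(\Pic(X_t)=H^2(X_t,\Z)\) and \(N^1(X_t)_\R=H^2(X_t,\R)\). The same vanishing shows that the relative Picard scheme is \'etale over \(T\) \cite[Section 9.5]{Kle}.

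We may thus replace \(T\) by a connected \'etale neighborhood of a given point, over which the local system is trivialized by classes of line bundles on \(\cX\). Let \(L\) be any rational combination of these. For small rational \(\varepsilon>0\), the divisor \(M=\varepsilon L-(K_\cX+\Delta)\) is \(\pi\)-ample. By (1), \(L\) is nef on all fibers or on none. Rational classes are dense in each nef cone, so the nef cones coincide.
\end{proof}

\begin{cor}\label{cor_rigid}
Let \(\cX\to T\) be a family of klt Fano varieties and let \(0\in T\). Let \(\Sigma\subset X_0\) be the locus of non-rigid singularities, that is, the support of \(\mathcal Ext^1(\Omega_{X_0},\cO_{X_0})\).
\begin{enumerate}[\upshape(1)]
\item If \(\Sigma=\emptyset\), then \(\Nef(X_t)\) is locally constant near \(0\).
\item Suppose that \(-K_{X_0}\equiv rH_0\), with \(H_0\) Cartier and \(r>\dim\Sigma+1\). Then a line bundle on \(\cX\) which is nef on a very general fiber is nef on \(X_0\).
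\end{enumerate}
\end{cor}

\begin{proof}
At a point of \(X_0\setminus\Sigma\) the family is formally trivial, hence locally trivial by \cite{Art}. So \(S_0\subset\Sigma\). We shrink \(T\) so that \(S_t=\emptyset\) for \(t\neq0\). Then (1) follows from the preceding proof.

For (2), we extend \(H_0\) to a Cartier divisor \(H\) after an \'etale base change. If a line bundle \(L\) violates the statement, we apply Lemma \ref{lem_contraction} to \(\varepsilon L\). By Theorem \ref{thm_bound}, the resulting morphism \(f\) is an isomorphism over \(T\setminus\{0\}\). Thus \(-K_\cX\equiv_frH\), and Theorem \ref{thm_bound} gives \(\dim\Sigma\geq r-1\), a contradiction.
\end{proof}

Quotient singularities that are smooth in codimension two satisfy \(\Sigma=\emptyset\) \cite{Sch}. By a theorem of Altmann, so do toric Fano varieties that are smooth in codimension two and \(\Q\)-factorial in codimension three (see \cite{Tot}).

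\section{Mori chambers of Fano fivefolds}\label{sec_five}

In this section \(\pi\colon\cX\to T\) is a smooth family of Fano varieties of dimension \(n\). The problem is \'etale local on \(T\). We therefore assume that \(T\) is affine and that \(N^1(\cX/T)_\R\simeq N^1(X_t)_\R\) for all \(t\). We need two known invariance results.

\begin{thm}[{\cite{Siu}, \cite[Section 6]{dFH}}]\label{thm_extension}
For every line bundle \(L\) on \(\cX\) and every \(t\in T\), the restriction \(H^0(\cX,L)\to H^0(X_t,L|_{X_t})\) is surjective. Moreover, the movable cone \(\Mov(X_t)\) is independent of \(t\).
\end{thm}

It follows that stable base loci commute with restriction to the fibers, and that \(\Mov(X_t)=\Mov(\cX/T)\). By \cite{BCHM,HK}, this cone is the union of the relative nef cones of the finitely many small \(\Q\)-factorial modifications \(\cX'\) of \(\cX\) that are projective over \(T\). We call these cones the \emph{relative chambers}.

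Fix such an \(\cX'\), and a divisor \(D\) on \(\cX\) whose transform on \(\cX'\) is ample. By Theorem \ref{thm_extension},
\begin{equation}\label{eq_fiber}
X'_t=\Proj\bigoplus_{m\geq0}H^0(X_t,mD|_{X_t}),
\end{equation}
so \(X'_t\) is a normal variety. Let \(U\) be the largest open set on which \(\cX\dashrightarrow\cX'\) is an open immersion, and set
\[B:=\cX\setminus U,\qquad B':=\cX'\setminus U .\]
The exceptional locus of a birational morphism to a \(\Q\)-factorial variety has pure codimension one. Hence \(B\) is the stable base locus of \(D\), and \(B'\) is that of \(-K_{\cX'}\).

The following lemma uses the ampleness of \(-K_\cX\). Part (3) is a familiar observation; compare \cite{Cas}.

\begin{lem}\label{lem_sqm}
For every \(t\in T\), the following hold.
\begin{enumerate}[\upshape(1)]
\item One has \(\dim(B\cap X_t)\leq n-2\) and \(\dim(B'\cap X'_t)\leq n-3\).
\item The fiber \(X'_t\) is terminal, and \(\cX'\) is smooth at the general point of every \((n-3)\)-dimensional component of \(B'\cap X'_t\).
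\item A curve \(C\subset X'_t\) not contained in \(B'\) satisfies \(-K_{\cX'}\cdot C\geq1\). The inequality is strict if \(C\) meets \(B'\).
\end{enumerate}
\end{lem}

\begin{proof}
For sufficiently divisible \(m\), the base ideal \(\mathfrak b\) of \(|-mK_{\cX'}|\) has cosupport \(B'\), while \(|-mK_\cX|\) is free. Thus
\begin{equation}\label{eq_discrepancy}
A_{\cX'}(E)=A_\cX(E)+\tfrac1m\ord_E(\mathfrak b)
\end{equation}
for every divisor \(E\) over \(\cX\). In the same way, \(-K_{\cX'}\cdot C\) is the anticanonical degree of the transform of \(C\) in \(\cX\), plus \(\frac1m\) times the colength of \(\mathfrak b\) on the normalization of \(C\). This proves (3).

The first bound in (1) holds because \(D|_{X_t}\) is movable. If the center of \(E\) on \(\cX'\) lies in \(B'\cap X'_t\), then its center on the smooth variety \(\cX\) lies in \(B\cap X_t\), and so
\begin{equation}\label{eq_three}
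A_\cX(E)\geq3 .
\end{equation}
Then \(A_{\cX'}(E)>3\) by \eqref{eq_discrepancy}. By \eqref{eq_codim}, \(B'\cap X'_t\) has codimension at least four in \(\cX'\), which proves (1).

In particular, \(X_t\) and \(X'_t\) are isomorphic in codimension one. By Theorem \ref{thm_extension}, the base ideal of \(|-mK_{X'_t}|\) is \(\mathfrak b\cdot\cO_{X'_t}\), so the analogue of \eqref{eq_discrepancy} holds on the fibers. Therefore \(X'_t\) is terminal, and \(\mld_Z(X'_t)>2\) for every component \(Z\) of \(B'\cap X'_t\). If \(\dim Z=n-3\), cutting with \(n-3\) general hyperplanes gives terminal threefold points of minimal log discrepancy greater than two. Such points are smooth by \cite{Kaw,Mar}. They are cut out of \(\cX'\) by Cartier divisors, so (2) follows.
\end{proof}

Suppose that the relative chambers of \(\cX^-\) and \(\cX^+\) share a facet. This facet defines small contractions \(f^\pm\colon\cX^\pm\to\cY\) of relative Picard number one, and an \(f^+\)-ample divisor is \(f^-\)-antiample. The exceptional loci \(P^\pm\) are the preimages of the same nonempty closed subset \(\Lambda\subset\cY\). We write \(B^\pm\subset\cX^\pm\) for the sets denoted by \(B'\) above.

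\begin{prop}\label{prop_wall}
If \(n=5\), then \(\Lambda\) maps onto \(T\).
\end{prop}

\begin{proof}
Suppose not. After shrinking \(T\), we have \(\emptyset\neq\Lambda\subset Y_0\). We label the two sides so that \(K_{\cX^+}\) is \(f^+\)-nef. We will show that \(-K_{\cX^-}\) is \(f^-\)-ample and that \(P^-\cap B^-=\emptyset\). Since \(\cX^-\to T\) is smooth outside \(B^-\), this contradicts Theorem \ref{thm_bound}. Fix an irreducible component \(Z\) of \(P^-\).

\textit{Step 1: \(Z\) is a threefold contracted to a point.} By Lemma \ref{lem_sqm}(3) we have \(P^+\subset B^+\), so \(\dim P^+\leq2\). The map \(\cX^-\dashrightarrow\cX^+\) is an isomorphism wherever both models agree with \(\cX\). So Lemma \ref{lem_sqm}(1) also gives \(\dim P^-\leq3\).

Let \(G\) be the normalization of the graph of this map, with projections \(q^\pm\colon G\to\cX^\pm\). Let \(D^+\) be \(f^+\)-ample and let \(D^-\) be its transform. The divisor \((q^+)^*D^+-(q^-)^*D^-\) is supported over \(\Lambda\) and ample over \(\cY\). By the negativity lemma \cite[Lemma 3.39]{KM}, its support is the whole preimage of \(\Lambda\). Hence \(Z=q^-(E)\) for some prime divisor \(E\subset G\).

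Set \(Z^+=q^+(E)\). The morphism \(E\to Z\times Z^+\) is finite and \(\dim E=5\). Thus \(\dim Z=3\), \(\dim Z^+=2\), and this morphism is surjective. It factors through the fiber product over \(\cY\), so \(f^-(Z)\) is a point \(y\). Finally, \(Z\not\subset B^-\) for dimension reasons, so \(-K_{\cX^-}\) is \(f^-\)-ample by Lemma \ref{lem_sqm}(3).

\textit{Step 2: a general point of \(Z\) lies on a rational curve \(C\subset Z\) with \(-K_{\cX^-}\cdot C\leq1\).} We work over an affine neighborhood of \(y\). Take \(m\) sufficiently divisible, so that \(-mK_{\cX^-}\) is very ample there. Let \(\mathfrak a\) be the base ideal of \(|-mK_{\cX^+}|\) over this neighborhood; its cosupport is \(P^+\). By Lemma \ref{lem_sqm}(2), \(\cX^+\) is smooth at the general point of \(Z^+\). Let \(E'\) be the divisor obtained by blowing up \(Z^+\). By \eqref{eq_discrepancy} and \eqref{eq_three},
\[4=A_{\cX^+}(E')=A_{\cX^-}(E')+\tfrac1m\mult_{Z^+}(\mathfrak a)\geq3+\tfrac1m\mult_{Z^+}(\mathfrak a).\]

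Let \(e\in E\) be general, and put \(z=q^-(e)\) and \(x=q^+(e)\). Then \(0<\mult_x(\mathfrak a)\leq m\). Choose analytic coordinates centered at \(x\) in which \(P^+\) is a linear subspace of codimension four. Choose also an arc in \(G\) through \(e\) that does not lie over \(\Lambda\), and let \(\gamma(s)\) be its image in \(\cX^+\). For a general vector \(w\in\C^6\), consider the germ
\[\sigma\colon(\C^2,0)\to(\cX^+,x),\qquad\sigma(s,u)=\gamma(s)+uw .\]
Since \(w\) is general, \(\sigma^{-1}(P^+)=\{0\}\), and the pullback of \(\mathfrak a\) to the line \(\{s=0\}\) has order \(\mult_x(\mathfrak a)\).

After finitely many blow-ups over the origin, the pullback of \(\mathfrak a\) becomes the ideal of an exceptional divisor \(N\). The blown-up surface has a morphism \(h\) to \(\cX^-\) with \(h^*(-mK_{\cX^-})\sim-N\). Write the divisor of the function \(s\) as \(\Gamma+\sum m_jC_j\), where \(\Gamma\) is the strict transform of \(\{s=0\}\), the \(C_j\) are the exceptional curves, and \(m_j\geq1\). Intersecting this principal divisor with \(N\) gives
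\[\sum_jm_j\,h^*(-mK_{\cX^-})\cdot C_j=N\cdot\Gamma=\mult_x(\mathfrak a).\]
All terms on the left are nonnegative, and the right side lies in \((0,m]\). So the connected set \(h(\bigcup C_j)\) is a nonempty union of rational curves of anticanonical degree at most one. It contains \(z\), as one sees by following the strict transform of \(\{u=0\}\). Let \(C\) be one of these curves through \(z\). Then \(C\subset Z\), because \(z\) lies on no other component of \(P^-\).

\textit{Step 3: \(Z\) is disjoint from \(B^-\).} Since \(z\notin B^-\), Lemma \ref{lem_sqm}(3) shows that \(C\) has anticanonical degree one and avoids \(B^-\). In particular, \(\cX^-\) is smooth along \(C\). By \cite[II.1.2]{Kol}, the normalization of \(C\) lies on a component of \(\Hom(\proj^1,\cX^-)\) of dimension at least \(1+6=7\). The curves in this component are contracted by \(f^-\) and sweep out an irreducible set containing \(z\), so they lie in \(Z\). The maps sending \(0\in\proj^1\) to \(z\) therefore form a family of dimension at least four. They are birational onto their images by Lemma \ref{lem_sqm}(3), so their images form a family of dimension at least two.

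Take the closure of this family in the Chow variety of \(Z\). Each member is a cycle of anticanonical degree one through \(z\), and \(-K_{\cX^-}\) is ample on \(Z\). By Lemma \ref{lem_sqm}(3), applied to a component through \(z\), each member is irreducible, reduced and disjoint from \(B^-\). By Mori's bend-and-break \cite[II.5]{Kol}, only finitely many members pass through any given point other than \(z\). So they sweep out a closed set of dimension at least three, which must be \(Z\).
\end{proof}

We can now prove the last theorem of the introduction.

\begin{thm*}[Theorem \ref{thm_five}]
In a smooth family of Fano varieties of dimension five, the Mori chamber decomposition of the movable cone is locally constant.
\end{thm*}

\begin{proof}
We show that, for every \(t\), the chambers of \(\Mov(X_t)\) are the relative chambers. By \eqref{eq_fiber}, all divisors in the interior of a relative chamber define the same model of \(X_t\). So every chamber of \(X_t\) is a union of relative chambers.

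Suppose that some chamber of \(X_t\) contains more than one relative chamber. Being convex, it contains two that share a facet, say those of \(\cX^-\) and \(\cX^+\). A divisor that is ample on \(\cX^+\) is then ample on \(X^-_t\). But this divisor is \(f^-\)-antiample, and \(f^-\) contracts a curve in \(X^-_t\) by Proposition \ref{prop_wall}. This is a contradiction.
\end{proof}

To see where smoothness enters, take \((a,b)=(3,2)\) in Remark \ref{rk_sharp}. The flip replaces a \(\proj^3\) by a \(\proj^2\), and the lines of \(\proj^3\) have anticanonical degree one, just as in Steps 1 and 2. Some of these lines pass through the node of \(X_0\). On a small modification of a Fano manifold, Lemma \ref{lem_sqm}(3) rules this out.

\end{document}
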